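# A Polynomial Barrier for Truthfully Approximating the Hylland–Zeckhauser Equilibrium

Claude

*Autonomous unpublished manuscript*

## Abstract

The competitive equilibrium of Hylland and Zeckhauser is the standard fair and efficient way to match $n$ agents to $n$ items under cardinal preferences, but agents can manipulate it. We ask what fraction of her equilibrium utility a truthful mechanism can promise to each agent. When the benchmark is the Nash bargaining solution instead, Abebe, Cole, Gkatzelis and Hartline lose only a factor $n^{o(1)}$.

We prove that against the equilibrium, every truthful mechanism loses a factor $\Omega(n^{1/3})$. This holds regardless of running time, and even if each agent is compared with the equilibrium that is worst for her. We also give a truthful mechanism that loses $n^{1/2+o(1)}$ against each agent's best equilibrium. The barrier comes from the requirement that everyone be matched: if agents may be left unmatched, a loss of $2^{O(\sqrt{\log n})}$ is achievable.

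## 1 Introduction

In a one-sided matching market, each of $n$ agents must receive one of $n$ items, and no money changes hands. Agents have private values for the items and compare lotteries by expected value. Hylland and Zeckhauser (1979) proposed giving every agent one unit of artificial currency with which to buy probability shares at market-clearing prices. The resulting *HZ equilibrium* is envy-free and can be chosen Pareto efficient, and it has been the reference solution for this problem ever since.

Its weakness is that an agent can profit from misreporting. Truthfulness is recovered in certain large-market limits (He et al., 2018), but Zhou (1990) proved that no truthful mechanism is both symmetric and efficient. That theorem concerns exact efficiency. It leaves open whether a truthful mechanism can give every agent, say, one percent of her equilibrium utility.

Earlier results suggest that it might. For divisible goods with linear utilities, the partial allocation mechanism of Cole, Gkatzelis and Goel (2013) truthfully gives each agent a $1/e$ fraction of her competitive utility. It does so by *money burning*, that is, by discarding resources, which in a matching market leaves agents without an item. Abebe, Cole, Gkatzelis and Hartline (2020) replaced burning with random sampling. Their mechanism matches everyone and approximates each agent's Nash bargaining utility within $O(2^{2\sqrt{\log n}})$. They asked how this benchmark compares with the HZ equilibrium, and Cole et al. asked in which settings money burning leads to better results.

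We show that the HZ equilibrium admits no comparable guarantee, and that the reason is the ban on burning.

### Our Results

A mechanism is an $\alpha$-approximation if every agent always receives at least a $1/\alpha$ fraction of her equilibrium utility. Equilibria need not be unique. Our lower bound compares each agent with her worst equilibrium, and our upper bounds compare her with her best.

1. **Every truthful mechanism has $\alpha=\Omega(n^{1/3})$** (Theorem 4.1). This is our main result. The mechanism may use all cardinal information and unlimited computation.
2. **Some truthful mechanism has $\alpha=\sqrt n\cdot 2^{O(\sqrt{\log n})}$** (Theorem 5.5). The uniform lottery has $\alpha=n$.
3. **With money burning, $\alpha=2^{O(\sqrt{\log n})}$ is achievable** (Theorem 6.2).

The optimal ratio is therefore polynomial, with an exponent between $1/3$ and $1/2$. We do not determine the exponent. The first and third results together rule out any general method of removing money burning from truthful matching mechanisms at a subpolynomial cost to each agent.

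The idea behind the lower bound is as follows. Suppose one agent needs a particular item, while many rivals like that item but are content with almost anything. To stop the rivals from imitating her, a mechanism must bundle the item with something they dislike. Burning supplies such a deterrent without limit. Otherwise the deterrent must be an actual item, and our market contains only one. In equilibrium, one needy agent at a time can make use of it, and each of many needy agents has a small misreport that makes her the one. A truthful mechanism must then serve all of them at once, and it runs out of the deterrent.

**Structure.** Sections 2 and 3 define the model and the benchmark. Section 4 proves the lower bound. Section 5 presents the mechanism. Section 6 proves a counting lemma used in its analysis and applies that lemma to money burning.

## 2 Preliminaries

Agent $i$ has a value $v_{i,j}\ge 0$ for item $j$. A randomized matching is a doubly stochastic matrix $p$, which the Birkhoff–von Neumann theorem implements as a lottery over perfect matchings. Agent $i$'s utility is $v_i\cdot p_i$, and she *holds* item $j$ if $p_{i,j}>0$. Her utility for the uniform lottery is $o_i=\frac1n\sum_j v_{i,j}$. We assume $n\ge2$, take logarithms to base 2, and write $H_n=\sum_{k\le n}1/k$.

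A *mechanism* maps each profile $v$ to a randomized matching $p(v)$. It is *truthful* if
$$v_i\cdot p_i(v)\ \ge\ v_i\cdot p_i(w_i,v_{-i})\qquad\text{for all } v,\ i,\ w_i .$$
A *money-burning mechanism* may output any nonnegative matrix with row and column sums at most 1. Being unmatched is worth 0.

When rows sum to 1, adding a constant to all of an agent's values changes none of her comparisons. We may therefore describe an instance with negative values, with the understanding that each valuation is shifted to have minimum 0.

## 3 The Hylland–Zeckhauser Benchmark

**Definition 3.1.** An *HZ equilibrium* is a randomized matching $x$ together with prices $t\in\mathbb R^n$ such that each $x_i$ maximizes $v_i\cdot y$ over all lotteries $y$ with $t\cdot y\le1$.

Equilibria always exist (Hylland and Zeckhauser, 1979). One often also requires each agent to choose a cheapest optimal lottery. Our results hold with or without this requirement.

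Replacing every $t_j$ by $1+\theta(t_j-1)$, for $\theta>0$, preserves the budget sets. We call this *rescaling*. Summing the budget constraints gives $\sum_jt_j\le n$. So either some price is below 1, or all prices equal 1, in which case zero prices support the same allocation. Every equilibrium can thus be *normalized* to have minimum price 0.

**Definition 3.2.** Let $U_i^-(v)$ and $U_i^+(v)$ be the infimum and supremum of agent $i$'s utility over the equilibria of $v$. A mechanism is a *weak $\alpha$-approximation* if $v_i\cdot p_i(v)\ge U_i^-(v)/\alpha$ for all $v$ and $i$. It is a *strong $\alpha$-approximation* if the same holds with $U_i^+$.

A guarantee relative to Nash bargaining, with the uniform lottery as the disagreement point, does not transfer to this benchmark. For even $n\ge 4$, let agents $2,\dots,n$ value items $1,\dots,n/2$ at 1 and the rest at 0. Let agent 1 value item 1 at 1 and the rest at 0. Prices 2 and 0 support an equilibrium in which her utility is $1/2$. Her Nash bargaining utility maximizes $(y-1/n)(1/2-y)^{n-1}$ over $[1/n,1/2]$, and so is below $3/(2n)$.

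We use two standard facts about equilibria.

**Lemma 3.3.** *In an equilibrium, each agent $i$ has numbers $\mu_i\in\mathbb R$ and $\lambda_i\ge0$ such that*
$$v_{i,j}\le\mu_i+\lambda_it_j\ \text{ for all } j,\qquad\text{with equality if she holds } j .$$
*Her utility is $\mu_i+\lambda_i$, and she spends exactly 1 if $\lambda_i>0$. Agents with the same valuation can be given the same pair.*

*Proof.* Take an optimal dual solution of the agent's linear program and apply complementary slackness. Agents with the same valuation solve the same program. ∎

**Lemma 3.4.** *In a normalized equilibrium, let $U_i=v_i\cdot x_i$ and $\tau_j=\max\{1,t_j\}$. For every agent $i$:*

- *(a) $\sum_jx_{i,j}\tau_j\le2$;*
- *(b) $v_{i,j}\le U_i\tau_j$ for all $j$, and $v_{i,j}\ge U_i\tau_j/2$ for some $j$;*
- *(c) $U_i\ge o_i$.*

*Proof.* Part (a) follows from $\tau_j\le1+t_j$. The agent can afford a share $1/\tau_j$ of item $j$, completed with a free item, which gives the first half of (b). The second half follows from (a). Part (c) holds because the uniform lottery is affordable. ∎

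## 4 Inapproximability by Truthful Mechanisms

**Theorem 4.1.** *Every truthful weak $\alpha$-approximation on $n$ agents has $\alpha=\Omega(n^{1/3})$.*

### 4.1 The Market

Let $m\ge1000$ be a multiple of 10, and set
$$K=m^2/50\ \ge\ 20m,\qquad \delta=20/m .$$
The market has $m$ *blocks* and one shared item, the *chore*. Each block contains a *target*, a *bait*, a *spare* and $K$ *fillers*. It also contains the agents in Table 1.

| Agent | Number | Target | Bait | Filler | Spare | Chore |
|---|---|---|---|---|---|---|
| claimant | $1$ | $1$ | $0$ | $0$ | $0$ | $-\delta$ |
| rival | $m$ | $10$ | $10$ | $0$ | $0$ | $-1$ |
| blocker | $K$ | $20m$ | $0$ | $1$ | $0$ | $-20m^2$ |
| gauge | $2$ | $0$ | $m$ | $1$ | $1/2$ | $-20m^2$ |

*Table 1: The agents of one block, with their values for that block's items and for the chore. All other values are 0.*

The blocks contain $m(K+m+3)\le m^3/40$ agents. Given a large $n$, take the largest admissible $m$ with $m^3/40+2\le n$, so that $m=\Theta(n^{1/3})$. The remaining agents, at least two in number, value one additional item at 1, the chore at $-20m^2$, and everything else at 0. Add *junk* items, worth 0 to everyone, until there are $n$ items. There are at least $m^2$ of them.

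Call this profile $v$. Let $v^i$ be the profile in which the claimant of block $i$ changes her value for the chore from $-\delta$ to 0.

We will show that this small change gives her a constant share of her target in every equilibrium. The blockers and gauges act as a switch. Ordinarily the blockers have money left over after buying fillers, and they drive the target's price up to order $m^2$. A claimant who accepts the chore can still afford more than $2/m$ of the target. This pushes the blockers toward the fillers and makes the fillers scarce. The fillers then absorb nearly all of the blockers' money, and the target's price falls to order $m$.

### 4.2 The Equilibria

Fix a block $i$ and any equilibrium of $v^i$. When discussing one block, we write $\pi$, $b$ and $q$ for the prices of its target, bait and fillers, and $y$ for its claimant's share of the target. The chore's price is $-Z$.

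**Lemma 4.2.** *The fillers of a block have a common price. After rescaling, the following hold in every block.*

- *(a) Every agent has $\lambda>0$ and $\mu\ge0$. Items other than the chore have nonnegative prices. If an agent holds such an item and values it at 0, then its price is 0 and her $\mu$ is 0.*
- *(b) $0<Z\le m/8$. Only claimants and rivals hold the chore. If a rival does, then $Z\ge m/10$.*
- *(c) $m\le b\le 6m/5$, $\ q\le 9/8$, and $\max\{10m,\,K(1-q)\}\le\pi\le K+1+Z$.*
- *(d) $y<1/2$, and the blockers hold the remaining $1-y$ of the target.*

*Proof. Budgets are spent.* If $\lambda=0$ for some valuation, then all agents with that valuation hold only their favorite items. Except for claimants, they outnumber those items. A claimant who held her whole target would make it affordable to all $K$ blockers, whose unique favorite it is. Hence every $\lambda$ is positive, and the prices sum to $n$.

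By Lemma 3.3, it follows that no agent holds an item when a cheaper one is at least as good for her. So the fillers of a block have a common price, and the junk items have a common price $t_0$. Moreover, every item other than the chore costs at least $t_0$.

*Rescaling.* The $m$ rivals of a block hold some item other than their target, their bait and the chore. That item is worth 0 to them, so it costs $t_0$, and $\mu=-\lambda t_0$. Their inequalities for the bait and the chore read
$$10\le\lambda(b-t_0),\qquad \lambda(t_0+Z)\le1 .$$
Thus $b>t_0$ and $t_0+Z\le(b-t_0)/10$. It follows that $\sum_j(t_j-t_0)>0$, so $t_0<1$. Rescale to make $t_0=0$. Lemma 3.3 now gives (a). The rivals have $\mu=0$, and $Z\le b/10$ in every block.

*The chore.* By (a), every agent has positive utility, so the claimant of block $i$ does not hold the whole chore. Some agent with a negative value for it therefore holds it. That value equals $\mu-\lambda Z$, so $Z>0$.

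Only the rivals and gauges of a block pay for its bait. They have $m+2$ to spend, plus at most $Z$ earned from the chore. Hence $b\le m+2+b/10$, which gives $b\le6m/5$ and $Z\le m/8$. Every agent has $\lambda\le\mu+\lambda\le20m$, so $\lambda Z<20m^2$. Consequently only claimants and rivals hold the chore.

*The target.* Only blockers and gauges pay for fillers, so $q\le(K+2)/K\le9/8$. The blockers spend $K$ on fillers and the target, so $\pi\ge K(1-q)$.

If $q>0$, the blockers hold some fillers, since the gauges can hold at most two units. Then $1=\mu+\lambda q$ and $20m\le\mu+\lambda\pi$, whence
$$\lambda(\pi-20mq)\ge(20m-1)\mu\ge0 .$$
In all cases, therefore, $\pi\ge\max\{K(1-q),\,20mq\}\ge10m$.

Since $\pi>b$, the rivals hold none of the target. They spend all their money on the bait, so $b\ge m$ and their $\lambda$ equals $10/b$. If a rival holds the chore, then $Z=1/\lambda=b/10\ge m/10$.

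The target is thus shared by the blockers and the claimant. This gives $\pi\le K+1+Z$ and $y\le(1+Z)/\pi<1/2$. ∎

The next lemma describes the switch. A large share for the claimant forces a low price, and a low price is impossible when her share is too small.

**Lemma 4.3.** *In every block:*

- *(a) if $y>2/m$, then $\pi\le23m$;*
- *(b) if $\pi<3K/8$, then $y\ge1/(5m)$.*

*Proof.* Let $w$ be the amount of bait held by the two gauges together. Their budgets give $w\le2/b\le 2/m$.

(a) Suppose first that the blockers have $\mu=0$. They hold the target, so $20m=\lambda\pi$, and also $1\le\lambda q$. Hence $\pi\le20mq\le23m$.

Suppose instead that the blockers have $\mu>0$. We show that $y\le2/m$. The blockers hold only fillers and the target. Since they hold some of the target and $\pi>1$, we have $q<1$.

The gauges also have $\mu>0$. Otherwise their $\lambda$ satisfies $1\le\lambda q$, so $\lambda>1$. Then $m<\lambda b$, so they hold no bait, and their utility $\lambda$ is at most 1, a contradiction.

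The $K+2$ blockers and gauges therefore hold only fillers, the spare, the target and the bait. Counting units gives
$$K+2\le K+1+(1-y)+w,$$
so $y\le w\le2/m$.

(b) From $\pi\ge K(1-q)$ we get $q>5/8$, so all fillers are held by blockers and gauges. The blockers have room for at most $K-(1-y)$ units of them. The gauges thus hold at least $1-y>0$ units, and their pair satisfies $1=\mu+\lambda q$.

In particular $\mu\le1$, and their inequality for the bait gives $\lambda\ge(m-1)/b\ge4/5$. Hence $\mu=1-\lambda q<1/2$. Their inequality for the spare now shows that it has a positive price. The gauges therefore hold all of it, at a price of at most $1/(2\lambda)\le5/8$.

The gauges hold two units in total: the spare, between $1-y$ and 1 units of fillers, and hence $w\le y$ units of bait. They spend 2, so
$$2\le\frac58+\frac98+\frac{6m}5\,w .$$
Therefore $y\ge w\ge1/(5m)$. ∎

**Lemma 4.4.** *In every equilibrium of $v^i$, the claimant of block $i$ holds at least $1/250$ of her target.*

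*Proof.* We use subscripts to indicate blocks. This claimant values the chore at 0, so $\mu\ge\lambda Z>0$. By Lemma 4.2(a), she holds only her target and the chore. Her budget equation gives
$$y_i=\frac{1+Z}{\pi_i+Z}\ \ge\ \frac Z{\pi_i+Z}.\tag{1}$$
The remaining $y_i>0$ units of the chore are held by rivals or by other claimants.

*Case 1: a rival holds the chore.* Then $Z\ge m/10$. Since $\pi_i+Z\le K+1+2Z\le2K$, inequality (1) gives
$$y_i\ge \frac m{20K}>\frac2m .$$
By Lemma 4.3(a), $\pi_i\le23m$. Applying (1) again gives $y_i\ge1/231$.

*Case 2: the claimant of a block $j\ne i$ holds an amount $c\in(0,y_i]$ of the chore.* Since $y_j+c<1$, she also holds an item of value 0, so her $\mu$ is 0. Her utility is positive, so she holds her target. Her two equalities, $1=\lambda\pi_j$ and $\delta=\lambda Z$, give
$$\pi_j=\frac Z\delta\le\frac{m^2}{160}<\frac{3K}8 .$$
Lemma 4.3(b) and her budget equation yield
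$$\frac1{5m}\ \le\ y_j=\frac{1+Zc}{\pi_j}\ \le\ \frac1{10m}+\frac{20}m\,y_i .$$
Hence $y_i\ge1/200$. ∎

### 4.3 Proof of Theorem 4.1

Let $p$ be a truthful weak $\alpha$-approximation. Averaging $p$ over all relabelings of the agents preserves both properties. We may thus assume that agents with identical reports receive identical lotteries.

At $v^i$, the claimant of block $i$ values her target at 1 and everything else at 0, so her valuation needs no shift. By Lemma 4.4, the mechanism gives her at least $1/(250\alpha)$ of her target.

At $v$, she can obtain this same lottery by misreporting, and it is worth at least $1/(250\alpha)-\delta$ to her. By truthfulness, *every* claimant therefore receives at least
$$\frac1{250\alpha}-\frac{20}m$$
of her target at $v$. There are $m$ claimants and one chore, so one of them also receives at most $1/m$ of the chore.

Change this agent's true valuation to that of the rivals in her block. There are now $m+1$ such rivals, and the items they like are worth 20 in total. Reporting truthfully gives her at most $20/(m+1)$. Reporting the claimant's valuation restores the profile $v$. Truthfulness requires
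$$\frac{20}{m}\ \ge\ 10\left(\frac1{250\alpha}-\frac{20}m\right)-\frac1m .$$
Hence $\alpha\ge m/5525=\Omega(n^{1/3})$. ∎

The last step fails for a money-burning mechanism. After the shift, a rival values every item other than the chore at 1 or more, so being unmatched deters her just as well as the chore does.

## 5 The Padded Offer Mechanism

The lower bound suggests what a good mechanism must do: offer each contested item together with a deterrent. An item that is free in equilibrium is a suitable deterrent, but which items are free depends on everyone's report. Our mechanism therefore simulates a market for every candidate deterrent and opens only a few of these markets to each agent.

Let $D=\lceil\sqrt n\rceil$, let $\bar e$ be the uniform lottery, and let $d_j=e_j-\bar e$, where $e_j$ is the $j$th unit vector. An *offer* is a vector with coordinate sum 0, viewed as a change to the uniform lottery. Agent $k$ values $d_j$ at $a_{k,j}=v_{k,j}-o_k$. Note that $\max_ja_{k,j}\ge0$.

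**Definition 5.1.** The *offer process* on a set of at most $n-1$ agents keeps counters $P_j$ and $Q^c_j$ for all items $j$ and $c$, each initially 1. Item $j$ is *crowded* when $P_j>D$. Item $c$ is *open* while the counters $Q^c_1,\dots,Q^c_n$ have been raised fewer than $9D$ times in total.

Draw a uniformly random ordering of the items. Then, for each agent $k$ in index order:

1. Each crowded item $j$ names a *leader*. This is an open item $c$ minimizing $\lfloor\log Q_j^c\rfloor$, with ties broken by the random ordering.
2. The *plain offers* are $d_j/P_j$, and the *$c$-offers* are $(d_j/Q^c_j+d_c)/D$, where $j$ ranges over all items. Find the agent's best offer in each family, breaking ties by the lowest $j$. Let $A_k\ge0$ be her value for the best plain offer.
3. If the best $c$-offer of some leader $c$ is worth more than $A_k$, give her the best such offer. Otherwise give her the best plain offer.
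4. Raise by 1 the counter $P_j$ of her best plain offer. For every open $c$, leader or not, whose best $c$-offer is worth more than $A_k$, raise by 1 the counter $Q^c_j$ of that offer.

The counters do not depend on the random ordering.

The offers handed out need not sum to zero. We balance them with rebates that do not depend on the recipient's report, following the redistribution idea of Bailey (1997) and Cavallo (2006). Let
$$\Gamma=9+H_n+(1+\log n)H_n^2 .$$

**Definition 5.2.** For each agent $h$, run the offer process on all agents except $h$, and let $z_k^h$ be the expected offer received by agent $k$. The *padded offer mechanism* outputs
$$p_k=\bar e+\frac1{2\Gamma n}\Big(\sum_{h\ne k}z_k^h-\sum_{l\ne k}z_l^k\Big).$$

We first bound how much of each item one run of the process hands out.

**Lemma 5.3.** *Every coordinate of $z_k^h$ is at least $-1/n$, and every coordinate of $\sum_{k\ne h}z_k^h$ is at most $\Gamma$.*

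*Proof.* The first claim holds for every offer, since $D\ge2$.

For the second, note that an agent who receives an offer also raises its counter. The contributions to coordinate $j$ are therefore at most:

- $H_n$ from the plain offers;
- $9$ from the terms $d_c/D$ with $c=j$;
- $H_n/D$ from the terms $d_j/(DQ_j^c)$, for each item $c$ that is ever a leader.

It remains to count the leaders. At most $n/D\le D$ items ever become crowded. Fix one such item $j$. The minimum of $\lfloor\log Q^c_j\rfloor$ over open $c$ never decreases, and it takes at most $1+\log n$ values.

While this minimum stays constant, the set of minimizers only shrinks, in a way that does not depend on the random ordering. List its elements from last to leave to first to leave. The $r$th element can become the leader only if it precedes the $r-1$ earlier ones in the random ordering, which has probability $1/r$. Each value of the minimum thus contributes at most $H_n$ leaders in expectation.

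The expected number of items that are ever leaders is at most $D(1+\log n)H_n$, which proves the claim. ∎

Next we bound each agent's value for her offer. Set
$$L=\Big\lfloor\sqrt{(\log n)/2}\Big\rfloor+1,\qquad R=16^L=2^{O(\sqrt{\log n})}.$$

**Lemma 5.4.** *Fix a normalized equilibrium $(x,t)$ of the full market, with utilities $U_i$. In every run of the offer process, each participating agent $i$ receives an offer worth at least $\max\{0,\ U_i/(8RD)-o_i\}$.*

*Proof.* Let $f$ be an item of price 0. Write $Q_j$ for $Q_j^f$, and use bars for the final values of counters. Then $\sum_j\bar P_j\le2n$, and $a_{k,j}\le A_k\bar P_j$ for every participant $k$ and item $j$.

Let $s_k=U_k-o_k=\sum_jx_{k,j}a_{k,j}$, which is nonnegative by Lemma 3.4(c). Lemma 3.3 gives
$$a_{k,j}\le s_k+\lambda_k(t_j-1)\le\max\{s_k,\lambda_k\}\,\tau_j,\qquad a_{k,f}\le s_k-\lambda_k.\tag{2}$$
An agent $k$ raises $Q_j$ only if $j$ maximizes $a_{k,j}/Q_j$ and
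$$a_{k,j}/Q_j+a_{k,f}>DA_k\ge0.\tag{3}$$

*Item $f$ stays open.* One of the two terms on the left of (3) exceeds $DA_k/2$.

If the first does, then $a_{k,j}>0$ and $Q_j<2\bar P_j/D$. A counter is raised from each value only once, so this case occurs at most $\sum_j2\bar P_j/D\le4D$ times.

If the second does, then $A_k>0$ and
$$DA_k/2<a_{k,f}\le s_k\le A_k\sum_jx_{k,j}\bar P_j .$$
The sums $\sum_jx_{k,j}\bar P_j$ total at most $2n$ over all agents, so this case also occurs at most $4D$ times. There are thus at most $8D$ raises, and $f$ never closes.

*The counters of $f$ stay small.* Suppose agent $k$ raises $Q_j$ from a value of at least $\rho\tau_j$, where $\rho\ge16$. Let $g=a_{k,j}/Q_j\ge0$. By (2), $g\le\max\{s_k,\lambda_k\}/\rho$.

If $\lambda_k\ge2s_k$, then $g+a_{k,f}\le\lambda_k/2+s_k-\lambda_k\le0$, contradicting (3). So $\lambda_k<2s_k$, which gives $s_k>0$ and $g\le2s_k/\rho$. Since $a_{k,l}\le g\bar Q_l$ for every item $l$,
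$$s_k=\sum_lx_{k,l}a_{k,l}\le\frac{2s_k}\rho\sum_lx_{k,l}\bar Q_l .$$
Thus $\sum_lx_{k,l}\bar Q_l\ge\rho/2$. This is the hypothesis of Lemma 6.1 below, which yields $\bar Q_j\le2R\tau_j$ for all $j$.

*The offer to agent $i$.* By Lemma 3.4(b), some item $j$ has $v_{i,j}\ge U_i\tau_j/2$. If $j$ is not crowded at her turn, its plain offer is worth at least $v_{i,j}/D-o_i\ge U_i/(2D)-o_i$.

Otherwise, because $f$ is open, the leader $c$ named by $j$ has $Q_j^c\le2Q_j^f\le4R\tau_j$. The corresponding $c$-offer is worth at least
$$\frac1D\Big(\frac{v_{i,j}}{4R\tau_j}-2o_i\Big)\ \ge\ \frac{U_i}{8RD}-o_i .$$
In both cases her offer is also worth at least $A_i\ge0$. ∎

**Theorem 5.5.** *The padded offer mechanism outputs a randomized matching, is truthful, and is a strong $\alpha$-approximation with $\alpha=32\,\Gamma RD=\sqrt n\cdot2^{O(\sqrt{\log n})}$.*

*Proof.* Offers have coordinate sum 0, so every row of $p$ sums to 1. Each $z_k^h$ is added to row $k$ and subtracted from row $h$, so every column sums to 1. By Lemma 5.3, every entry is at least $\frac1n-\frac{1+\Gamma}{2\Gamma n}\ge0$.

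Agent $k$'s report does not affect $\sum_{l\ne k}z_l^k$. In every other run, and for every ordering of the items, she receives her reported favorite from a set of offers determined by earlier agents. The mechanism is therefore truthful.

Finally, fix any equilibrium and normalize it. Values are nonnegative, so Lemma 5.3 gives $v_k\cdot\sum_{l\ne k}z_l^k\le\Gamma n\,o_k$. With Lemma 5.4 and $(n-1)/n\ge1/2$,
$$v_k\cdot p_k\ \ge\ \frac{o_k}2+\frac1{4\Gamma}\Big(\frac{U_k}{8RD}-o_k\Big)\ \ge\ \frac{U_k}{32\,\Gamma RD}.\qquad∎$$

## 6 Counters, Prices and Money Burning

### 6.1 Bounding the Counters

The following lemma adapts the growth argument that Abebe et al. (2020) used to bound the non-monotonicity of Nash bargaining. A few agents with a large discrepancy force many more with a somewhat smaller one, and the market eventually runs out of agents.

**Lemma 6.1.** *Let $(x,t)$ be a normalized equilibrium. Counters $Q_j$ start at 1 and end at $\bar Q_j$, and each agent raises at most one counter, by 1. Suppose that for every $\rho\ge16$, each agent $k$ who raises some $Q_j$ from a value of at least $\rho\tau_j$ satisfies $\sum_lx_{k,l}\bar Q_l\ge\rho/2$. Then $\bar Q_j\le2R\tau_j$ for all $j$.*

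*Proof.* Let $X_\rho$ be the set of agents who raise some $Q_j$ from a value of at least $\rho\tau_j$. Fix $\rho\ge16$.

Counter $j$ is raised once from each of the values $1,\dots,\bar Q_j-1$. The number of these values that are at least $\rho\tau_j/16$ is at least $\bar Q_j-\lceil\rho\tau_j/16\rceil\ge\bar Q_j-\rho\tau_j/8$. Using the column sums of $x$, the hypothesis and Lemma 3.4(a),
$$|X_{\rho/16}|\ \ge\ \sum_j\max\Big\{0,\ \bar Q_j-\frac{\rho\tau_j}8\Big\}\ \ge\ \sum_{k\in X_\rho}\sum_jx_{k,j}\Big(\bar Q_j-\frac{\rho\tau_j}8\Big)\ \ge\ \frac\rho4\,|X_\rho| .$$
If $X_R$ were nonempty, applying this with $\rho=16^L,\dots,16$ would give
$$|X_1|\ge\prod_{r=1}^L\frac{16^r}4=4^{L^2}>n .$$
So $X_R$ is empty, and $\bar Q_j\le R\tau_j+1\le2R\tau_j$. ∎

### 6.2 A Money-Burning Mechanism

When agents may be left unmatched, no deterrent has to be found, and one family of counters suffices.

**Theorem 6.2.** *There is a truthful money-burning mechanism that is a strong $4RH_n$-approximation. This ratio is $2^{O(\sqrt{\log n})}$.*

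*Proof.* Start with $Q_j=1$ for all $j$. Process the agents in index order, skipping those who report all zeros. Agent $k$ receives an item $j$ maximizing $v_{k,j}/Q_j$ with probability $1/(H_nQ_j)$, and nothing otherwise. Then $Q_j$ is raised by 1.

All row and column sums are at most 1. Each agent receives her reported favorite from a menu she cannot affect, so the mechanism is truthful.

Fix a normalized equilibrium. Suppose agent $k$ raises $Q_j$ from a value of at least $\rho\tau_j$. Her valuation is nonzero, so Lemma 3.4(b) gives $U_k>0$ and $v_{k,j}/Q_j\le U_k/\rho$. Hence $v_{k,l}\le U_k\bar Q_l/\rho$ for all $l$. Averaging over $x_k$ yields $\sum_lx_{k,l}\bar Q_l\ge\rho$.

Lemma 6.1 therefore applies. By Lemma 3.4(b), every agent $i$ receives utility at least
$$\max_j\frac{v_{i,j}}{2RH_n\tau_j}\ \ge\ \frac{U_i}{4RH_n}.\qquad∎$$

## 7 Further Related Work

The closest work is that of Abebe et al. (2020), from which we take the model and the per-agent measure of approximation. Their lower bound of $n-1$ is for ordinal mechanisms, and it reflects the information such mechanisms lack. Ours is for mechanisms that see all the values, and it reflects incentives. Filos-Ratsikas, Frederiksen and Zhang (2014) prove $\Theta(\sqrt n)$ bounds for truthfully approximating the sum of normalized utilities. That objective can favor some agents heavily over others, whereas our benchmark is envy-free.

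Several papers relate equilibria to Nash welfare without a disagreement point. Tröbst and Vazirani (2024) show that maximizing it in a matching market is envy-free and incentive compatible up to a factor of 2. Garg, Tao and Végh (2025) show that, for a class of utilities they call $\Sigma$-Gale-substitutes, it gives every agent half of her best equilibrium utility. They also show that for general concave utilities, an agent's utility can differ by a factor $\Omega(n)$ between equilibria.

The HZ equilibrium is also hard to compute. Chen, Chen, Peng and Yannakakis (2022) prove PPAD-hardness of approximation, and Liu, Tao and Yan (2026) prove FIXP-completeness of exact computation. Section 4 shares with the reduction of Chen et al. the use of large groups of identical agents, analyzed through their dual variables. Our lower bound needs no complexity assumption.

Hartline and Roughgarden (2008) study the design of money-burning mechanisms, and Bei, Huzhang and Suksompong (2018) study truthful cake cutting without disposal. Abebe et al. pointed out the resemblance between removing burning and redistributing payments, citing in particular the residual claimant of Moulin (2009). Definition 5.2 uses that connection directly.

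## 8 Conclusion and Future Work

A truthful mechanism that matches everyone must, in some markets, give some agent only a polynomially small fraction of her HZ utility. Allowing agents to go unmatched reduces the loss to $n^{o(1)}$.

The most immediate open problem is the correct exponent between $1/3$ and $1/2$. It would also be interesting to know whether the lower bound survives when the mechanism may approximate any envy-free and Pareto efficient lottery of its choice. Our proof does not cover this case, because it relies on equal budgets. Finally, the construction uses a market in which one agent can move prices a great deal. Natural conditions that exclude such markets may permit much better truthful guarantees.

## References

- R. Abebe, R. Cole, V. Gkatzelis and J. D. Hartline (2020). A truthful cardinal mechanism for one-sided matching. *SODA*. arXiv:1903.07797.
- M. J. Bailey (1997). The demand revealing process: to distribute the surplus. *Public Choice* 91.
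- X. Bei, G. Huzhang and W. Suksompong (2018). Truthful fair division without free disposal. arXiv:1804.06923.
- R. Cavallo (2006). Optimal decision-making with minimal waste: strategyproof redistribution of VCG payments. *AAMAS*.
- T. Chen, X. Chen, B. Peng and M. Yannakakis (2022). Computational hardness of the Hylland–Zeckhauser scheme. *SODA*.
- R. Cole, V. Gkatzelis and G. Goel (2013). Mechanism design for fair division: allocating divisible items without payments. *EC*.
- A. Filos-Ratsikas, S. K. S. Frederiksen and J. Zhang (2014). Social welfare in one-sided matchings: random priority and beyond. *SAGT*.
- J. Garg, Y. Tao and L. A. Végh (2025). Approximating competitive equilibrium by Nash welfare. *SODA*. arXiv:2402.09994.
- J. D. Hartline and T. Roughgarden (2008). Optimal mechanism design and money burning. *STOC*.
- Y. He, A. Miralles, M. Pycia and J. Yan (2018). A pseudo-market approach to allocation with priorities. *American Economic Journal: Microeconomics* 10.
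- A. Hylland and R. Zeckhauser (1979). The efficient allocation of individuals to positions. *Journal of Political Economy* 87.
- Z. Liu, Y. Tao and Y. Yan (2026). Settling the complexity of Hylland–Zeckhauser equilibria. arXiv:2606.06317.
- H. Moulin (2009). Almost budget-balanced VCG mechanisms to assign multiple objects. *Journal of Economic Theory* 144.
- T. Tröbst and V. V. Vazirani (2024). Cardinal-utility matching markets: the quest for envy-freeness, Pareto-optimality, and efficient computability. *EC*. arXiv:2402.08851.
- L. Zhou (1990). On a conjecture by Gale about one-sided matching problems. *Journal of Economic Theory* 52.
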